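# Lifting All Removable Degeneracies in Di-Higgs Production with One or Two Observables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinematic information is known numerically to lift some of the degeneracies in effective-theory fits of Higgs pair production. We determine analytically which degeneracies survive, at leading order and with the exact top mass. The $m_{hh}$ spectrum alone fixes the amplitude of the five-coupling Higgs effective theory up to its overall sign. Adding the Higgs transverse momentum extends this to the chromomagnetic operator and to any open region of phase space. Ratios of the amplitude coefficients remain identifiable without knowledge of the gluon luminosity. For three (five) couplings, four (six) designed event categories are necessary and sufficient, while generic mass bins require exactly five (nine). The proofs rest on a logarithmic singularity of the box diagram on the second sheet of the top threshold.

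## I. Introduction

Higgs pair production is the main collider probe of the shape of the Higgs potential. In an effective theory the self-coupling enters together with several other couplings, and the rate is quadratic in the amplitude. Very different parameter points therefore predict the same number of events.

Kinematic distributions help to separate such points [2–4]. Several groups have sorted the possible shapes into classes [5,6], provided polynomial parametrizations at next-to-leading order [7,8], or fitted double-differential distributions [9]. Mastandrea, Nachman and Plehn [1] showed with neural simulation-based inference that a few observables remove degeneracies among three Wilson coefficients. They varied at most two coefficients at a time, and found distant points which their three-observable classifier confused. The inference tools have since improved [10], but a numerical scan cannot tell whether every degeneracy has been found, or whether a given one can be removed at all. To our knowledge, no uniqueness result is available.

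In this paper we answer both questions at leading order (LO), with all couplings varied at once and over their full range. One observable suffices for the five standard couplings, and two suffice for the complete operator list of Ref. [1]. Only the sign of the amplitude is lost. We also show what survives unknown normalizations and backgrounds, and how far the data can be compressed. Our results concern exact degeneracies. We run no simulations and give no new projected limits.

Second-sheet anomalous thresholds are classical [12,13]. The top threshold has been used to reconstruct di-Higgs form factors [14] and as a probe in diphoton production [15]. Our counting arguments adapt ideas from phase retrieval [16,17] and parameter identification [18]. The new step is to use the anomalous threshold to separate the couplings in a measured spectrum.

Section II defines the couplings, and Sec. III derives the analytic structure of the amplitude. Section IV relates degeneracies to linear algebra. We prove the results in Sec. V and discuss their limits in Sec. VI.

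## II. EFT setup

We write $m$ for the top mass and assume $0<\rho\equiv m_h^2/m^2<1$. We take CP-even couplings, neglect widths in the production amplitude and light-quark Yukawa couplings, and hold the Higgs branching ratios fixed. The Higgs effective theory (HEFT) contains [7]

$$
\mathcal L\supset-m\Big(c_t\frac hv+c_{tt}\frac{h^2}{v^2}\Big)\bar tt-c_{hhh}\frac{m_h^2}{2v}h^3+\frac{\alpha_s}{8\pi}\Big(c_{ggh}\frac hv+c_{gghh}\frac{h^2}{v^2}\Big)G^a_{\mu\nu}G^{a\mu\nu}. \tag{1}
$$

The kinematic variables are $s=m_{hh}^2$, the cosine $z$ of the scattering angle, and $\xi=1-z^2$. The LO amplitude is a diagonal matrix $\mathcal M_{ij}$ in the linear gluon polarizations in and out of the scattering plane. We collect the two form factors $(\mathcal M_{11}\pm\mathcal M_{22})/2$ into a vector,

$$
\mathcal A=\sum_{i=1}^6x_i\mathcal A_i=x_1B+\big[(x_2D+x_3)F+x_4D+x_5\big]\,e+x_6C, \tag{2}
$$

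with $e=(1,0)$ and $D=3m_h^2/(s-m_h^2)$. Here $F(s)$ and $B(s,z)$ are the Standard Model (SM) triangle and box [11]. The amplitude $C(s,z)$ is the renormalized sum of all diagrams with one insertion of the chromomagnetic operator $\mathcal O_{tG}$. For Eq. (1),

$$
x=(c_t^2,\;c_tc_{hhh},\;2c_{tt},\;c_{ggh}c_{hhh},\;2c_{gghh},\;0). \tag{3}
$$

In the Standard Model Effective Field Theory (SMEFT) we square the amplitude linear in the Wilson coefficients, which gives the quadratic dependence used in Ref. [1]. For the three operators fitted there, the usual translation [21] reads

$$
x_1=1-2\delta_d-2\delta_t,\qquad x_2=1-\delta_\phi-4\delta_d-\delta_t,\qquad x_3=-2\delta_d-3\delta_t, \tag{4}
$$

$$
\delta_\phi=\frac{2v^4c_\phi}{m_h^2\Lambda^2},\qquad \delta_d=\frac{v^2c_{\phi d}}{\Lambda^2},\qquad \delta_t=\frac{v^3c_{t\phi}}{\sqrt2\,m\Lambda^2}.
$$

This map is invertible. The other three operators listed in Ref. [1] enter through $c_{\phi d}\to c_{\phi d}+c_{\phi D}/4$, through $x_4=x_5\propto c_{\phi G}$, and through $x_6\propto c_{tG}$.

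## III. One-loop amplitude

### A. Top threshold

We define $\tau=4m^2/s$, $\beta=\sqrt{1-\tau}$ and $\kappa=\sqrt{\tau-1}$, with $\kappa=-i\beta$ above threshold.

The $\mathcal A_i$ are real and analytic for $2m_h^2<s<4m^2$ and $|z|\le1$. To see this, note that the momentum transfers $t_\pm=m_h^2-s/2\pm(z/2)\sqrt{s(s-4m_h^2)}$ have negative real parts there. All Feynman-parameter denominators are special cases of

$$
m^2-\alpha_1\alpha_3s-\alpha_2\alpha_4t_\pm-\alpha_4(\alpha_1+\alpha_3)m_h^2,\qquad m^2-\alpha_1\alpha_3t_+-\alpha_2\alpha_4t_--(\alpha_1\alpha_4+\alpha_2\alpha_3)m_h^2 .
$$

Their real parts are at least $m^2-\max(s/4,m_h^2)>0$. The Bose symmetry $t_+\leftrightarrow t_-$ removes the square root.

In the physical region the only singularity is the top-pair threshold, a square-root branch point whose discontinuity is given by the Cutkosky rule [12]. Near $s=4m^2$ we can therefore write

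$$
\mathcal A_i=R_i-\kappa S_i,\qquad \tilde{\mathcal A}_i\equiv R_i+\kappa S_i=\mathcal A_i+2\kappa S_i, \tag{5}
$$

with $R_i$ and $S_i$ real and analytic in $s$. The tilde denotes the second sheet. Above threshold $\operatorname{Im}\mathcal A_i=\beta S_i$ and $\mathcal A_i^*=\tilde{\mathcal A}_i$. For the triangle,

$$
F=\tau\big[1-\kappa^2(\tfrac\pi2-\vartheta)^2\big],\qquad \tilde F=\tau\big[1-\kappa^2(\tfrac\pi2+\vartheta)^2\big],\qquad\vartheta=\arctan\kappa. \tag{6}
$$

The function $\vartheta$ is transcendental, so it satisfies no nontrivial polynomial equation with coefficients rational in $\kappa$.

### B. Second-sheet logarithm

Let the cut top quarks have three-momenta $\pm\mathbf P$, with $\mathbf P=\sqrt s\,\beta\,\mathbf n/2$ and $|\mathbf n|=1$. The gluons travel along the 3-axis. Let $\mathbf k$ be a Higgs three-momentum, $\Delta=(0,\mathbf k)$, and $y=\mathbf n\cdot\hat{\mathbf k}$. The Cutkosky rule gives

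$$
\sum_{i\le5}x_iS_i=\pi\tau\int\frac{d\Omega_{\mathbf n}}{4\pi}H[X],\qquad X=x_2D+x_3-x_1\left[\frac{2m\,(2m-\not\!\Delta)}{a-by}+(\mathbf k\to-\mathbf k)\right], \tag{7}
$$

where $a=s-2m_h^2$ and $b=2\sqrt s\,\beta|\mathbf k|$. The Dirac matrix $X$ describes $t\bar t\to hh$, and $H[X]$ is its spin trace with the color-singlet $gg\to t\bar t$ amplitude. This trace is a polynomial in $\beta\mathbf n$ and $\mathbf k$, divided by $1-\beta^2n_3^2$. In the Appendix we find

$$
H[1]_{ij}=\frac{\beta^2}{1-\beta^2n_3^2}\Big\{n_3^2\delta_{ij}+2n_in_j+\frac{\chi s}{m}\big[(1-n_3^2)\delta_{ij}-n_in_j\big]\Big\}, \tag{8}
$$

with $\chi\propto c_{tG}$. Equation (7) holds at $\chi=0$, and its prefactor is fixed by Eq. (6). The term linear in $\chi$, with SM couplings in $X$, gives $S_6$.

The Higgs-side denominator is controlled by

$$
a^2-b^2=4m^2(s-s_a),\qquad s_a=m_h^2(4-\rho). \tag{9}
$$

The anomalous threshold $s_a$ lies between $3m_h^2$ and $4m_h^2$.

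**Lemma.** *The $S_i$ are real and analytic for $s>s_a$. Near $s_a$,*

$$
S_i=U_i+L\,T_i,\qquad L=\ln(s-s_a), \tag{10}
$$

*where $U_i$ and $T_i$ are analytic at $s_a$ for all $|z|\le1$. Only $T_1$ and $T_6$ are nonzero. With a suitable normalization of $x_6$, their values at $s_a$ are*

$$
T_1=\mathcal N\,\frac{(1,\ \xi)}{1+\kappa^2z^2},\qquad T_6=\mathcal N\,\frac{(\xi,\ -\xi)}{1+\kappa^2z^2},\qquad \mathcal N=-\frac{8\pi}{\rho^3(4-\rho)}. \tag{11}
$$

*For fixed $|z|<1$, the functions $\kappa T_i$ are algebraic in $s$, and none of their branches has a branch point at $s=4m^2$.*

*Proof.* The integral in Eq. (7) is even in $\beta$ and in $|\mathbf k|$, so it is analytic in $s$ while its denominators do not vanish. We have $1-\beta^2n_3^2>0$ for all $s>0$. For $s>s_a$ we have $a>0$, and $b$ is either imaginary or real with $|b|<a$. This proves the first claim. It also shows that only the box terms can be singular at $s_a$.

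Near $s_a$ both $\beta$ and $|\mathbf k|$ are imaginary, and we choose their signs so that $b>0$. Averaging over the azimuth around $\hat{\mathbf k}$ leaves

$$
\int_{-1}^1dy\,\frac{h(y)}{a-by}=\frac{h(a/b)}{b}\ln\frac{a+b}{a-b}+\int_{-1}^1dy\,\frac{h(y)-h(a/b)}{a-by}, \tag{12}
$$

with $h$ analytic in $s$ and $y$ near $\{s_a\}\times[-1,1]$. The last integral is analytic at $s_a$, and $a-b$ has a simple zero there. This gives Eq. (10).

At $s=s_a$ the logarithm multiplies the numerator at $\mathbf n=\hat{\mathbf k}$. At that point $\mathbf k=\lambda\mathbf P$, with

$$
\lambda=\frac{a}{s_a-4m^2}=-\frac{\rho}{2-\rho}.
$$

The Dirac equation gives $H[2m-\not\!\Delta]=m(2-\lambda)H[1]$. The crossed term contributes the same amount from $\mathbf n=-\hat{\mathbf k}$. The coefficient of $L$ is therefore

$$
\frac{2\pi\tau m^2(2-\lambda)}{a}\,H[1]\Big|_{\mathbf n=\hat{\mathbf k}} .
$$

For $\mathbf n=(\sqrt\xi,0,z)$ the two matrices in Eq. (8) are $\operatorname{diag}(1+\xi,1-\xi)$ and $\operatorname{diag}(0,\xi)$. Inserting $a=m^2\rho(2-\rho)$, $\tau=4/[\rho(4-\rho)]$ and $\beta^2=1-\tau$ gives Eq. (11).

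For general $s$, set $y=a/b$. The vector $\beta\mathbf n$ then has the component $\nu=a/(2\sqrt s|\mathbf k|)$ along $\hat{\mathbf k}$, and squared transverse length $\beta^2-\nu^2$. Partial fractions reduce $h(a/b)$ to azimuthal averages of polynomials and of $1/(1\mp\beta n_3)$. The latter averages equal $[(\nu\mp z)^2+\tau\xi]^{-1/2}$. Since $\kappa/b\propto1/(\sqrt s|\mathbf k|)$, each $\kappa T_i$ is rational in $\sqrt s$, $|\mathbf k|$ and these two roots. At $s=4m^2$ the momentum $|\mathbf k|$ is nonzero and $\nu$ is real, so no radicand vanishes. ∎

### C. Kinematic observables

The Higgs is a scalar, so at LO any cuts on its decay products give an acceptance which depends on $(s,z)$ but not on $x$. Measuring $m_{hh}$ and $p_T^2=(s/4-m_h^2)\xi$ thus gives $|\mathcal A|^2$ wherever the acceptance is positive. At parton level this includes the selection of Ref. [1].

For the mass spectrum alone we assume a factorized acceptance,

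$$
\frac{d\sigma}{ds}=w(s)\,\big\langle|\mathcal A|^2\big\rangle,\qquad\langle f\rangle=\int_{-1}^1dz\,\eta(z)f(z). \tag{13}
$$

The weight $w>0$ contains the gluon luminosity, and $\eta\ge0$ is any integrable function with $\langle1\rangle>0$. The inclusive spectrum has $\eta=1$.

Convolution with a Gaussian is injective. Uniqueness for a full distribution therefore survives a fixed Gaussian resolution.

## IV. Analyses

Let $I$ and $I'$ be the expected event densities for $x$ and $x'$, including a coupling-independent background. If $x$ is true, the log-likelihood ratio $q=-2\ln[p(\text{data}|x')/p(\text{data}|x)]$ has the mean

$$
\bar q=2\int\Big(I'-I+I\ln\frac{I}{I'}\Big)\ \ge\ 2\int\big(\sqrt I-\sqrt{I'}\big)^2 . \tag{14}
$$

This is proportional to the integrated luminosity and vanishes exactly when the signal distributions agree. It always vanishes for $x'=\pm x$. We call any other zero a *twin* of $x$. No classifier built on the same observables can separate twins, while every other point is excluded with enough data.

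For a real symmetric matrix $M$ we define

$$
Q_M(s,z)=\sum_{i,j}M_{ij}\,\mathcal A_i\cdot\mathcal A_j^* . \tag{15}
$$

The difference between two predictions is $Q_M$ with $M=xx^T-x'x'^T$, which has rank at most two.

One relation is evident from Eq. (2). The function $Q_M$ vanishes for the symmetric matrix $M_0$ whose only independent nonzero entries are $(M_0)_{25}=1$ and $(M_0)_{34}=-1$. This matrix has rank four. To exclude twins, it is enough to show that there is no other relation.

## V. Results

### A. Coefficient recovery from one and two observables

**Theorem 1.** *Suppose that one of the following holds:*

*(a) $M$ involves only the indices $1,\dots,5$, and $\langle Q_M\rangle$ vanishes on an interval within $4m_h^2<s<4m^2$.*

*(b) $Q_M$ vanishes on a nonempty open subset of the physical $(s,z)$ region.*

*Then $M$ is a multiple of $M_0$. Hence the $m_{hh}$ spectrum admits no twins in the model with $x_6=0$, and the $(m_{hh},p_T)$ distribution admits no twins in $\mathbb R^6$.*

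*Proof.* In case (a), all identities below are understood to be averaged over $z$. A polynomial in $L$ with coefficients analytic at $s_a$ vanishes only if every coefficient does, because circling $s_a$ shifts $L$ by $2\pi i$.

*Step 1.* We show that near $s_a$

$$
\sum_{i,j}M_{ij}\,\tilde{\mathcal A}_i\cdot T_j=0. \tag{16}
$$

Suppose first that the relation holds somewhere below the top threshold. By analyticity, $\sum M_{ij}\mathcal A_i\cdot\mathcal A_j=0$ up to $s=4m^2$. There it is analytic in $\kappa$, so we may send $\kappa\to-\kappa$ and obtain $\sum M_{ij}\tilde{\mathcal A}_i\cdot\tilde{\mathcal A}_j=0$. By the Lemma this continues down to $s_a$, where it becomes a polynomial identity in $L$. Its derivative with respect to $L$ is Eq. (16).

In case (b) the open set may instead lie above threshold. The relation then reads $\sum M_{ij}\mathcal A_i\cdot\tilde{\mathcal A}_j=0$, which also continues through threshold to $s_a$. Its coefficient of $L$ gives $\sum M_{ij}\mathcal A_i\cdot\kappa T_j=0$. At fixed $z$, we continue this identity from near $s_a$ toward $4m^2$, once around that point, and back along the same path. The path stays close to the real axis and avoids the finitely many singularities of the $\kappa T_j$. By the Lemma the $\kappa T_j$ return to their initial values, while $\mathcal A_i$ turns into $\tilde{\mathcal A}_i$. We again obtain Eq. (16).

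*Step 2.* The coefficient of $L$ in Eq. (16) gives $\sum M_{ij}T_i\cdot T_j=0$. At $s_a$ this reads

$$
\frac{M_{11}(1+\xi^2)+2M_{16}(\xi-\xi^2)+2M_{66}\,\xi^2}{(1+\kappa^2z^2)^2}=0. \tag{17}
$$

In case (b) the three polynomials are independent, so $M_{11}=M_{16}=M_{66}=0$. In case (a) only $M_{11}$ appears, and it multiplies a positive average.

*Step 3.* Equation (16) now reduces to

$$
\varphi_1\;e\cdot T_1+\varphi_6\;e\cdot T_6=0,\qquad \varphi_j=(M_{2j}D+M_{3j})\tilde F+M_{4j}D+M_{5j}.
$$

By Eq. (11) and continuity, $e\cdot T_1$ and $e\cdot T_6$ are independent functions of $z$ for all $s$ near $s_a$, and $\langle e\cdot T_1\rangle\neq0$. In both cases the $\varphi_j$ therefore vanish. Since $\tilde F$ is transcendental and $D$ is not constant, rows 1 and 6 of $M$ are zero.

*Step 4.* The remaining relation is $p_2F^2+2p_1F+p_0=0$ below threshold, or $p_2F\tilde F+p_1(F+\tilde F)+p_0=0$ above it, where

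$$
\begin{aligned}
p_2&=M_{22}D^2+2M_{23}D+M_{33},\\
p_1&=M_{24}D^2+(M_{25}+M_{34})D+M_{35},\\
p_0&=M_{44}D^2+2M_{45}D+M_{55}.
\end{aligned}
$$

By Eq. (6), the functions multiplying $p_2$, $p_1$ and $p_0$ have degrees 4, 2 and 0 in $\vartheta$. Thus $p_2=p_1=p_0=0$, which leaves $M\propto M_0$.

Finally, $xx^T-x'x'^T$ has rank at most two, so it can be a multiple of $M_0$ only if it is zero. This means $x'=\pm x$. ∎

For HEFT with $c_tc_{hhh}\ne0$, the $m_{hh}$ spectrum therefore determines all five couplings up to the joint sign of $(c_t,c_{hhh},c_{ggh})$. That sign is the unphysical redefinition $h\to-h$. The 15 LO morphing templates span exactly 14 dimensions.

For the six SMEFT operators, $(m_{hh},p_T)$ determines all five combinations that enter the amplitude, up to the reflection $x\to-x$.

### B. Coefficient recovery with unknown normalization and background

Theorem 1 assumes, like Ref. [1], that signal and background are modeled exactly. An unknown normalization hides the scale of $x$. Its direction survives even when whole functions are unknown.

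**Theorem 2.**

*(a) Let $(x_1,x_6)\ne0$. Suppose that $w(s)|\mathcal A(x)|^2=w'(s)|\mathcal A(x')|^2$ on a nonempty open set below the top threshold, for arbitrary positive functions $w$ and $w'$. Then $x'\propto x$.*

*(b) Let $x_6=x_6'=0$ and $x_1x_1'\ne0$. Suppose that*

$$
w\big\langle|\mathcal A(x)|^2\big\rangle+g=w'\big\langle|\mathcal A(x')|^2\big\rangle+g'
$$

*on an open interval containing $s=4m^2$, with real-analytic weights $w,w'>0$ and real-analytic backgrounds $g,g'$. Then $x'\propto x$ and $g'=g$.*

*Proof.* We write $T=\sum x_iT_i$, and likewise for $R$, $S$ and $U$. Primes refer to $x'$.

(a) Let $\Sigma=\tilde{\mathcal A}\cdot\tilde{\mathcal A}$. Comparing two angles eliminates the weights. After continuation to the second sheet,

$$
\Sigma(z_1)\,\Sigma'(z_2)=\Sigma(z_2)\,\Sigma'(z_1). \tag{18}
$$

At $s_a$ we have

$$
T\cdot T=\mathcal N^2\,\frac{(x_1+x_6\xi)^2+(x_1-x_6)^2\xi^2}{(1+\kappa^2-\kappa^2\xi)^2},\qquad e\cdot T=\mathcal N\,\frac{x_1+x_6\xi}{1+\kappa^2-\kappa^2\xi}.
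$$

As rational functions of $\xi$, the first has a double pole at $\xi=1+1/\kappa^2$. The second is nonzero and has at most a simple pole.

In particular the distribution for $x$ is not isotropic, so $(x_1',x_6')\neq0$. The $L^4$ term of Eq. (18) makes $T\cdot T$ and $T'\cdot T'$ proportional. By the independence used in Eq. (17), we can rescale $x'$ so that $(x'_1,x'_6)=(x_1,x_6)$. Then $\tilde{\mathcal A}-\tilde{\mathcal A}'=\varphi(s)\,e$, and the $L^3$ term gives

$$
\varphi(s)\,\big[(T\cdot T)(z_1)\,(e\cdot T)(z_2)-(z_1\leftrightarrow z_2)\big]=0 .
$$

The different pole orders show that the bracket is not identically zero. Hence $\varphi=0$, and $x'=x$ as in Step 3 above.

(b) By Eq. (5), $|\mathcal A|^2$ equals $R\cdot R-2\kappa R\cdot S+\kappa^2S\cdot S$ below threshold and $R\cdot R-\kappa^2S\cdot S$ above it. The identity above threshold is analytic in $s$, so we can continue it downward and subtract it from the one below. This removes the backgrounds. The parts even and odd in $\kappa$ give

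$$
w\langle S\cdot S\rangle=w'\langle S'\cdot S'\rangle,\qquad w\langle R\cdot S\rangle=w'\langle R'\cdot S'\rangle. \tag{19}
$$

Eliminating the weights yields

$$
\langle\mathcal A\cdot S\rangle\,\langle S'\cdot S'\rangle=\langle\mathcal A'\cdot S'\rangle\,\langle S\cdot S\rangle, \tag{20}
$$

which continues to $s_a$. The factor $\langle\mathcal A\cdot S\rangle$ is not identically zero. Otherwise its part odd in $\kappa$ would give $\langle S\cdot S\rangle=0$, contradicting Eq. (11).

Near $s_a$, Eq. (20) is a polynomial identity, so we may treat $L$ as a free real variable. The factors $\langle\mathcal A\cdot S\rangle$ and $\langle\mathcal A'\cdot S'\rangle$ are at most linear in $L$, and the other two are nonnegative quadratics. A ratio of linear functions that is never negative is constant. The leading coefficients of the quadratics show that the constant is $(x_1'/x_1)^2$.

We rescale $x'$, and $w'$ with it, so that $x_1'=x_1$. Then $\langle\mathcal A\cdot S\rangle=\langle\mathcal A'\cdot S'\rangle$, whose coefficient of $L$ gives $\langle(\mathcal A-\mathcal A')\cdot T_1\rangle=0$. As in Step 3, $x'=x$. Equation (19) then gives $w'=w$, and so $g'=g$. ∎

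In particular, $c_{hhh}/c_t=x_2/x_1$ is identifiable without any input on the gluon luminosity.

### C. Minimal number of event categories

We now ask how many event counts must be kept. We consider the first $d=3$ or $d=5$ components of $x$. The set $\mathcal P=\{x_1x_2\ne0\}$ corresponds, up to sign, to HEFT couplings with $c_tc_{hhh}\ne0$.

Let $\mu$ be $m_{hh}$ smeared with a fixed Gaussian resolution, and let $\sum x_ix_jf_{ij}(\mu)$ be its spectrum. The $f_{ij}=f_{ji}$ are analytic on the real line. By Theorem 1(a) they are linearly independent on every interval, except that $f_{25}=f_{34}$.

**Theorem 3.**

*(a) For any $d$ or fewer event categories, defined by any observables, almost every $x$ has a twin in $\mathcal P$.*

*(b) There is a partition of the $\mu$ axis into $d+1$ categories for which no $x$ with $x_1\ne0$ has a twin.*

*(c) Take $k$ consecutive bins with edges $-\infty<\mu_1<\dots<\mu_k$. For almost every choice of edges, $k=2d-2$ leaves a pair of twins in $\mathcal P$, while $k=2d-1$ leaves no twins in $\mathbb R^d$. In the latter case the vector $N$ of signal yields satisfies*

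$$
|N(x)-N(x')|\ge\gamma\,|x-x'|\,|x+x'| \tag{21}
$$

*for some $\gamma>0$ and all $x,x'$.*

*Proof.* (a) The yields $N_j$ are nonnegative quadratic forms, and we pad the list with zeros to length $d$. If their sum vanishes on some $u\neq0$, then $x+tu$ has the same yields as $x$ for all $t$. Otherwise,

$$
\Phi=\frac{(N_1,\dots,N_{d-1})}{N_1+\dots+N_d}
$$

is an analytic map $\mathbb{RP}^{d-1}\to\mathbb R^{d-1}$. Two distinct points with the same image give twins, after one is rescaled to match the total yield.

If the Jacobian determinant of $\Phi$ vanishes identically, the rank theorem gives a curve of twins through almost every point. If it does not, $\Phi$ is a local diffeomorphism outside a null set, so preimages of null sets are null. By Sard's theorem, for almost every $x$ the value $\Phi(x)$ is then regular and is not attained on $\{x_1x_2=0\}$. The domain is compact, so $\Phi$ is not onto and its degree modulo 2 is zero [20]. Hence $\Phi(x)$ has an even number of preimages, all in $\mathcal P$.

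(b) Linear independence provides bounded functions $\omega_1,\dots,\omega_d$, supported on a compact interval, with

$$
\int d\mu\;\omega_j\sum_{k,l}x_kx_lf_{kl}=x_1x_j .
$$

For small $\varepsilon>0$, the functions $\pi_j=1/(d+1)+\varepsilon\omega_j$ and $\pi_{d+1}=1-\sum_{j\le d}\pi_j$ are nonnegative. The Dvoretzky–Wald–Wolfowitz theorem [19] states that nonnegative weights summing to one can be replaced by the indicators of a partition, without changing their integrals against finitely many atomless finite measures. Applied to the measures $f_{kl}\,d\mu$, it gives categories with

$$
N_j-\frac{N_1+\dots+N_{d+1}}{d+1}=\varepsilon\,x_1x_j,\qquad j\le d. \tag{22}
$$

This fixes $x$ up to sign whenever $x_1\ne0$.

(c) Define $G_\mu(u,u')=\int_{-\infty}^\mu\sum u_iu'_jf_{ij}$. Twins correspond to nonzero vectors $u=x-x'$ and $u'=x+x'$ with $G_{\mu_j}(u,u')=0$ for all $j\le k$. Let $Z_k\subset\mathbb{RP}^{d-1}\times\mathbb{RP}^{d-1}$ be the set of such pairs. The matrix $uu'^T+u'u^T$ is nonzero and has rank at most two. By Theorem 1, $G_\mu(u,u')$ is therefore a nonzero analytic function of $\mu$.

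We now lower the dimension one edge at a time, in the spirit of Ref. [18]. The algebraic set $Z_k$ is a finite union of connected semialgebraic analytic manifolds. Choose a point in each. For all but countably many $\mu_{k+1}$, the function $G_{\mu_{k+1}}$ is nonzero at all these points, so its zero set has smaller dimension in each manifold. Thus $\dim Z_k\le2d-2-k$ for almost all edges, and $Z_{2d-1}$ is empty. Minimizing $\sum_jG_{\mu_j}(u,u')^2$ over unit vectors gives Eq. (21).

For the lower bound we use a theorem of Wang and Xu [16]. If $d-1$ is a power of two, any $2d-2$ real symmetric bilinear forms on $\mathbb R^d$ have a common zero with $u,u'\ne0$. So $Z_{2d-2}$ is nonempty. The subsets $\{u_1=u_1'=0\}$ and $\{u_2=u_2'=0\}$ have dimension $2d-4$. By the same dimension argument, $Z_{2d-2}$ misses them for almost all edges. For all but finitely many $t$, the points $u\pm tu'$ are then twins in $\mathcal P$. ∎

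On bounded parameter sets, Eqs. (14) and (21) bound $\bar q$ from below by a positive constant times the luminosity times $|x-x'|^2|x+x'|^2$. Nine generic bins thus give the five-coupling fit a unique expected best-fit amplitude, up to sign, with no flat direction at any $x\ne0$.

### D. The three-operator fit

For the coefficients $c=(c_\phi,c_{\phi d},c_{t\phi})$ of Ref. [1], the vector $x$ is linear in $c-c_*$, where

$$
c_*=\frac{\Lambda^2}{v^2}\left(-\frac{2m_h^2}{v^2},\ \frac32,\ -\frac{\sqrt2\,m}{v}\right)\approx(-8.5,\ 24.8,\ -16.4) \tag{23}
$$

for $\Lambda=1$ TeV and $m=173$ GeV. Theorem 1 gives the complete list of degeneracies.

1. Two distinct points have the same $m_{hh}$ spectrum if and only if $c'=2c_*-c$. This requires $c_{\phi d}+c'_{\phi d}\approx50$, so no such pair exists in the range $-4<c_{\phi d}<5$ used in Ref. [1].
2. Two points other than $c_*$ have the same normalized spectrum if and only if they lie on a line through $c_*$. For example, $c=0.1\,c_*\approx(-0.85,2.5,-1.6)$ has the SM shape and 81% of the SM rate.

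The points $(-4,0,3)$ and $(0,0,-5.5)$, which were confused in Ref. [1], have $x\approx(0.6,2.7,-0.5)$ and $x\approx(1.7,1.3,1.0)$. Their degeneracy is only approximate, and $m_{hh}$ alone separates them with enough data. In contrast, the line through the SM and $c_*$ is exactly blind to signal shapes. It lies in none of the coordinate planes, so scans of one or two coefficients miss it.

Part of this picture extends beyond LO. At any order in QCD, the two Higgs bosons either attach to top lines separately or come from a single scalar top vertex. Every amplitude then has the form $x_1\mathcal B+(x_2D+x_3)\mathcal T$, with coupling-independent $\mathcal B$ and $\mathcal T$. The reflection and the shape-blind lines therefore persist for all observables, and six morphing templates suffice in place of the ten used in Ref. [1].

Conversely, choose six bins in which the LO templates form an invertible matrix. At $\mathrm N^k\mathrm{LO}$, with fixed parton densities and the overall $\alpha_s^2$ removed, its determinant is a polynomial in $\alpha_s$ of degree at most $6k$. It is nonzero at $\alpha_s=0$. The list above thus remains complete except for at most $6k$ values of $\alpha_s$. We have not excluded that the physical value is among them, but a single $6\times6$ determinant would decide this.

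## VI. Conclusions

We have turned the numerical observation that a few observables lift some di-Higgs degeneracies [1] into a complete LO classification. The mass spectrum determines the five-coupling amplitude up to sign, and the transverse momentum adds the chromomagnetic operator. Further observables can improve precision and background rejection, but they cannot remove any further exact degeneracy. We also found the minimal numbers of event counts, and showed that ratios of the amplitude coefficients survive unknown luminosities and backgrounds.

Uniqueness does not by itself give sensitivity. We have not computed the constant $\gamma$ in Eq. (21), and it can be small. In the heavy-top limit, $F\to2/3$ and $B\to-(2/3)e$, only two combinations of $x_1,\dots,x_5$ remain. The categories of Theorem 3(b) are minimal in number and are not optimized for statistical power. Theorem 2(b) relies on the sharp threshold, which the top width smooths. The calibration of trained networks is a separate problem.

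Natural extensions are CP-odd couplings, the five-coupling model beyond LO, and a choice of bin edges that maximizes $\gamma$ in a realistic simulation.

## Appendix: Dirac traces

Let $k_{1,2}$ be the gluon momenta, $K=k_1+k_2$, and $P=(0,\mathbf P)$. The cut fermion line carries the on-shell momenta $p_\pm=P\pm K/2$. We choose polarizations with $\epsilon_i\cdot k_j=0$.

Non-abelian vertices drop out of the color-singlet amplitude. Including the dipole, the gluon vertices are $\Gamma_i=\not\!\epsilon_i(1+\chi\not\!k_i)$. With $l=p_+-k_1$ we define

$$
H[X]=-\frac1{8m}\,\frac{\operatorname{Tr}\big[(\not\!p_-+m)\,X\,(\not\!p_++m)\,\Gamma_1(\not l+m)\Gamma_2\big]}{l^2-m^2}+(1\leftrightarrow2).
$$

The Dirac equation gives $H[\not\!P]=mH[1]$. The top exchanged between the two Higgs bosons has momentum $r=P-\Delta$, with $r^2-m^2=-(a-by)/2$. Relative to the contact vertex $x_3$, it contributes $x_1m(\not r+m)/(r^2-m^2)$. This gives the matrix $X$ in Eq. (7).

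For $X=1$ we abbreviate

$$
\omega=P\cdot k_1=-\frac{s\beta n_3}4,\qquad E=\epsilon_1\cdot\epsilon_2=-\delta_{ij},\qquad\Pi=(P\cdot\epsilon_1)(P\cdot\epsilon_2)=\frac{s\beta^2n_in_j}4 .
$$

The required products are

$$
\begin{gathered}
P^2=-s\beta^2/4,\qquad K\cdot P=K\cdot l=0,\qquad l\cdot P=P^2-\omega,\\
l\cdot k_1=-l\cdot k_2=\omega+s/4,\qquad l^2-m^2=-(s/2+2\omega),\\
(\not\!p_-+m)(\not\!p_++m)=2P^2+2m\not\!P+\not\!P\not\!K .
\end{gathered}
$$

At order $\chi^0$, the three terms in the last line contribute $8mP^2E$, $\;8m[2\Pi-(P^2-\omega)E]$ and zero to the trace. For each of the two dipole insertions they contribute $8P^2(\omega+s/4)E$, $\;-8m^2\omega E$ and $-2s[2\Pi-(P^2-\omega)E]$. The trace is therefore

$$
8m(\omega E+2\Pi)+8\chi s\big[(P^2-\omega)E-\Pi\big]+O(\chi^2).
$$

Exchanging the gluons sends $\omega\to-\omega$. Adding the two orderings gives

$$
H[1]=\frac{2s\Pi-4\omega^2E+(\chi s/m)\big[s(P^2E-\Pi)+4\omega^2E\big]}{s^2/4-4\omega^2},
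$$

which is Eq. (8).
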